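\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lg}{\mathsf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dH}{\dot{\mathcal H}}
\newcommand{\bp}{\bar p}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

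\title{Universal counterterms and sharp thresholds for Anderson operators\\ in the full subcritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one family of constants renormalises $H-\xi$, for a subcritical Gaussian noise $\xi$ on $\R^d$, simultaneously for all self-adjoint $H$ whose semigroup is dominated by that of $|\nabla|^\alpha$. This covers the massless fractional Laplacian, rough non-negative potentials, magnetic fields and Dirichlet conditions on arbitrary open sets. We find the exact growth of a potential that confines the operator, and we prove Weyl laws, with a remainder under polynomial confinement. In the massless non-local case the operator exists but its parabolic Anderson model explodes, instantly or at an explicit deterministic time. The proof rests on a ground state representation that is monotone in the ground state.
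\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper concerns random operators of the form $A=H-\xi+\infty$, where $H$ is a deterministic operator of order $\alpha\in(0,2]$ and $\xi$ is a Gaussian noise on $\R^d$. The expression stands for a limit of
\begin{equation}\label{eq:Aeps}
A_\eps=H-\xi_\eps+C_\eps ,
\end{equation}
with $\xi_\eps$ a mollification of $\xi$ and $C_\eps$ a constant. The corresponding parabolic Anderson model is
\begin{equation}\label{eq:PAM}
(\partial_t+H)u_\eps=(\xi_\eps-C_\eps)u_\eps,\qquad u_\eps(0)=u_0 .
\end{equation}

Ferdinand, Mackowiak and Minguella \cite{FMM} recently treated the full subcritical regime for three operators on $\R^d$: the Laplacian, $(m^2-\Delta)^{\alpha/2}$ with $m>0$, and $-\Delta+|x|^2$. Their method needs exponentially decaying kernels, which excludes $|\nabla|^\alpha$ for $\alpha<2$, and it handles the oscillator through Mehler's formula. They raise the possibility that renormalisation by constants is universal. We prove such a statement, and the excluded operator turns out to govern all the others. Throughout we write
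\[
D=|\nabla|^\alpha,\qquad P_t=e^{-tD},\qquad b=\beta/\alpha,\qquad s=\alpha-\beta-d/2,\qquad \Lg(x)=\log(e+|x|).
\]
The noise is that of \cite{FMM}.

\begin{assumption}\label{as:noise}
We have $d\ge1$ and $0\vee(\alpha/2-d/4)<\beta\le\alpha/2$. The field $\xi$ is centred Gaussian with $\E\,\xi(f)^2=\|\langle\nabla\rangle^sf\|_2^2$. For $\eps\in(0,1]$, $\xi_\eps=\rho_\eps*\xi$, where $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$ and $\rho\in C_c^\infty$ is a probability density.
\end{assumption}

\begin{assumption}\label{as:dom}
$H$ is a non-negative self-adjoint operator on $L^2(O;\mathbb C)$, for a non-empty open set $O\subset\R^d$, and $|e^{-tH}f|\le P_t|f|$ almost everywhere for all $t>0$ and $f\in L^2(O)$.
\end{assumption}

\begin{remark}
For $\alpha=2$, Assumption~\ref{as:dom} holds for $H_0=(i\nabla+a)^2+V_0$ with real $a\in L^2_{\rm loc}$ and $0\le V_0\in L^1_{\rm loc}$, by the diamagnetic inequality \cite{Sim}. By subordination it holds for $H_0^{\alpha/2}$ with exponent $\alpha$. By the Trotter--Kato formula, one may then add a further potential $0\le V\in L^1_{\rm loc}$. Dirichlet conditions on any open set are also allowed. In particular the assumption covers the three operators above, $|\nabla|^\alpha+V$, and $(-\Delta+|x|^2)^{\alpha/2}$.
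\end{remark}

\subsection{Main results}

The thresholds below involve the constant
\begin{equation}\label{eq:Lambda}
\Lambda=\sup\Big\{\sqrt{2d}\,\big\||\nabla|^s(f^2)\big\|_2-\big\||\nabla|^{\alpha/2}f\big\|_2^2:\ f\in C_c^\infty(\R^d;\R),\ \|f\|_2=1\Big\}\in(0,\infty).
\end{equation}

\begin{theorem}\label{th:op}
Under Assumption~\ref{as:noise} there are deterministic constants $C_\eps$, depending only on $d,\alpha,\beta,\rho,\eps$, and an event of probability one on which items 1--3 hold for every $H$ satisfying Assumption~\ref{as:dom}.
\begin{enumerate}
\item As $\eps\to0$, $A_\eps$ converges in the strong resolvent sense to a self-adjoint operator $A$. Two mollifiers almost surely give the same limit.
\item Suppose that $H\ge V$ as forms, where $V\ge0$ and $V/\Lg^{1/2b}\to\infty$ at infinity. Then the convergence holds in the norm resolvent sense, $A$ is bounded below with compact resolvent, and the ordered eigenvalues satisfy $\lambda_n(A)/\lambda_n(H)\to1$. If $V\ge c|x|^a$ at infinity for some $a,c>0$, then, as $n\to\infty$ and $t\to0$,
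\[
\lambda_n(A)=\lambda_n(H)+O\Big(\lambda_n(H)^{1-b}\sqrt{\log\lambda_n(H)}\Big),\qquad
\|e^{-tA}-e^{-tH}\|=O\Big(t^{b}\sqrt{\log(1/t)}\Big).
\]
\item Let $H=(m^2-\Delta)^{\alpha/2}+V$ on $\R^d$, with $m\ge0$ and $0\le V\in L^1_{\rm loc}$. If $\liminf_{|x|\to\infty}V/\Lg^{1/2b}>\Lambda$, then $A$ is bounded below with compact resolvent, and the convergence holds in the norm resolvent sense. If $\limsup_{|x|\to\infty}V/\Lg^{1/2b}<\Lambda$, then $A$ is unbounded below.
\item For each $m\ge0$ and $H=(m^2-\Delta)^{\alpha/2}$, the spectrum of $A$ is almost surely $\R$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:pam}
Let $\alpha<2$ and $H=|\nabla|^\alpha$ on $\R^d$. Let $u_\eps$ be the Feynman--Kac solution of \eqref{eq:PAM}, and set
\[
T_*=0\quad\text{if }\beta<\alpha/2,\qquad T_*=\frac{2(d+\alpha)}{\Lambda}\quad\text{if }\beta=\alpha/2 .
\]
Almost surely, for all non-negative, non-zero, compactly supported $u_0,\varphi\in L^2$,
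\[
\lim_{\eps\to0}\langle\varphi,u_\eps(t)\rangle=
\begin{cases}\langle e^{-tA/2}\varphi,e^{-tA/2}u_0\rangle<\infty&\text{if }0<t<T_*,\\ +\infty&\text{if }t>T_*.\end{cases}
\]
\end{theorem}

The first two items of Theorem~\ref{th:op} are proved in Section~\ref{sec:constr}, the last two in Section~\ref{sec:bottom}, and Theorem~\ref{th:pam} in Section~\ref{sec:expl}.

\begin{remark}
We compare these statements with \cite{FMM}, whose results we do not use.
\begin{itemize}
\item The construction of the operator in \cite{FMM} extends to the massless case. Its global well-posedness theorem for \eqref{eq:PAM} does not: by Theorem~\ref{th:pam}, the mass is necessary there.
\item For $H=-\Delta+|x|^2$, item 2 adds a remainder to the Weyl law of \cite{FMM}:
\[
\#\{n:\lambda_n(A)\le\lambda\}=\frac{\lambda^d}{2^dd!}+O\big(\lambda^{d-\beta/2}\sqrt{\log\lambda}\big).
\]
\item We work on $\R^d$ and in $L^2$. We do not generalise the Besov estimates or the $L^p$ functional calculus of \cite{FMM}. The borderline cases $t=T_*$ and $V\sim\Lambda\Lg^{1/2b}$ are left open.
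\end{itemize}
\end{remark}

\subsection{Strategy of proof}

Since $e^{-tA}$ may be infinite, we cannot build $A$ from its semigroup. Instead we find functions $h_\eps$ close to $1$ such that
\[
(D-\xi_\eps+C_\eps)h_\eps=U_\eps h_\eps ,
\]
where $h_\eps$ and $U_\eps$ converge and $U_\eps$ grows like a power of $\Lg$. We call $h_\eps$ a ground state. It is built from finitely many terms of the Dyson expansion of the semigroup, each used only where it is small. These terms are estimated by induction with the Gaussian Poincar\'e inequality, because the derivative of each in the noise is a product of earlier ones.

The pair $(h_\eps,U_\eps)$ does not involve $H$. Substituting $u=h_\eps f$ turns the form of $A_\eps$ into $\cE_{h_\eps}(f)+\int U_\eps|u|^2$. The key observation is that domination makes $\cE_h$ increasing in $h$. Uniform convergence of $h_\eps$ therefore gives convergence of the forms, for every $H$ at once.

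The same representation, with Borell's inequality, gives the exact tail of the lowest eigenvalue in a ball. Near distance $R$ one finds eigenvalues close to $-\Lambda(\log R)^{1/2b}$. A stable process jumps there and back at cost $R^{-2(d+\alpha)}$, and comparing the two effects gives $T_*$.

\subsection{Literature}

For white noise, the renormalised operator was constructed in bounded regions in \cite{AC,GUZ,Lab}, and on $\R^2$ and $\R^3$ in \cite{Ue,HsL}, where the spectrum is shown to be $\R$. A comparison of $e^{-tA}$ with $e^{-tH}$ on surfaces appears in \cite{BDM}. Matsuda and van Zuijlen \cite{MvZ} cover the subcritical regime for $-\Delta$ on bounded domains. They use the exponential transform of \cite{HL,GUZ}, and note that it fails for the fractional Laplacian. Our substitute is modelled on the ground state representation of Frank, Lieb and Seiringer \cite{FLS}. Besides \cite{FMM}, the closest work is a paper of Mackowiak announced there, on constant counterterms for perturbations of confining operators, which we have not seen.

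Estimating renormalised objects through a spectral gap inequality goes back to \cite{LOTT}; see also \cite{HS}. Fixing the counterterms at unit scale and propagating them to small scales is the idea of the flow approach \cite{Duc}. Our dyadic arguments are of the kind used by Lyons for multiplicative functionals \cite{Lyo}. The proof of self-adjointness is a commutator argument in the spirit of \cite{FL}.

For $\alpha=2$ and white noise, $\Lambda$ is the constant in the eigenvalue asymptotics of Chouk and van Zuijlen \cite{CvZ} and Hsu and Labb\'e \cite{HsL2}. Like them, we localise to boxes following \cite{GK}. On the lattice, the existence of solutions to \eqref{eq:PAM} was studied in \cite{GM}, and the model with long jumps in \cite{MZ}.

\subsection{Notations}

We write $\cH^\sigma$ and $\dH^\sigma$ for the $L^2$-based Sobolev spaces, and $\|\cdot\|$ for the $L^2$ norm or the operator norm on $L^2$. Functions on $O$ are extended by zero. Assumption~\ref{as:noise} gives $-d/2<s<\beta\le1$, so we may fix $\gamma,\kappa>0$ with
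\[
s+\kappa<\gamma<\beta-\kappa .
\]
We set $N=\lfloor1/b\rfloor$, $t_j=2^{-j}$ and $w(x)=\langle x\rangle^{\alpha/4}$, and $L^2(w)$ means $L^2(w\dd x)$. The kernel of $P_t$ is $p_t$, and $\bp_t(x)=t(t^{1/\alpha}+|x|)^{-d-\alpha}$. Their properties are collected in Appendix~\ref{app}. We often use $\Lg(y)\le\Lg(x)+\Lg(x-y)$. Gaussian hypercontractivity, the Poincar\'e and Borell inequalities and the Cameron--Martin theorem can be found in \cite{Bog}. The Cameron--Martin space of $\xi$ is $\cH^{-s}$.

\section{Deterministic construction of the ground states}

\subsection{The renormalised expansion}

Fix $\eps>0$ and constants $c_2,\dots,c_N$, to be chosen in Section~\ref{sec:prob}. Put
\[
W^1=\xi_\eps,\qquad W^n=-c_n\ \ (n\ge2),\qquad C_\eps=\sum_{n=2}^Nc_n,\qquad W_\eps=\xi_\eps-C_\eps .
\]
Let $K^0_t=P_t$ and, for $1\le n\le N$,
\begin{equation}\label{eq:K}
K^n_t=\sum_{m\ge1}\ \sum_{k_1+\dots+k_m=n}\ \int_{r_0+\dots+r_m=t}P_{r_0}W^{k_1}P_{r_1}\cdots W^{k_m}P_{r_m}\dd r ,
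\end{equation}
with $k_i\ge1$ and $r_i\ge0$. Almost surely, $\xi_\eps(x)$ is continuous in $(\eps,x)$ and bounded by a multiple of $\Lg(x)$, locally uniformly in $\eps>0$. Hence $K^n_t$ has a continuous symmetric kernel. Splitting the time interval gives
\begin{equation}\label{eq:chen}
K^n_{t+r}=\sum_{k=0}^nK^k_tK^{n-k}_r .
\end{equation}
The following input is proved in Section~\ref{sec:prob}.

\begin{proposition}\label{pr:sto}
For a suitable choice of the $c_n$, almost surely, each kernel $K^n_{t_j}$ converges locally uniformly as $\eps\to0$, to a limit independent of $\rho$. Moreover, there is a finite random variable $Z\ge3$ such that, for all $\eps\in[0,1]$, $1\le n\le N$ and $j\ge0$,
\begin{equation}\label{eq:sto}
|K^n_{t_j}(x,y)|\le\ell_j(x)^n\,\Lg(x-y)^N\,\bp_{t_j}(x-y),\qquad \ell_j(x):=Z\,t_j^b\sqrt{j+\Lg(x)} .
\end{equation}
\end{proposition}

Here $\eps=0$ denotes the limit. By dominated convergence it satisfies \eqref{eq:chen} for $t=r=t_j$, $j\ge1$.

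\subsection{From the expansion to a ground state}

Call radii $(R_j)_{j\ge0}$ \emph{$\delta$-admissible} if there is $j_0\ge1$ such that $R_j=0$ for $j<j_0$, $R_{j_0}>0$, $R_{j+1}\ge R_j+1$ for $j\ge j_0$, and $\ell_j\le\delta$ on $B_j=\{|x|<R_j\}$ for all $j$. Let $j(x)=\min\{j:x\in B_j\}$.

\begin{proposition}\label{pr:gs}
There are $\delta_0,C>0$, depending only on $d,\alpha,\beta,\gamma$, such that any $\delta$-admissible radii with $\delta\le\delta_0$ yield real functions $h_\eps,U_\eps$, $\eps\in[0,1]$, with the following properties.
\begin{enumerate}
\item $|h_\eps-1|\le C\delta\le\frac12$ and $|U_\eps(x)|\le C\delta\,2^{j(x)}$. For $|y|\le1$, $|h_\eps(x+y)-h_\eps(x)|\le CZ\Lg(x)^{1/2}|y|^\gamma$.
\item For $\eps>0$, $Dh_\eps=(W_\eps+U_\eps)h_\eps$ in the sense of distributions.
\item $h_\eps\to h_0$ and $U_\eps\to U_0$ locally uniformly. If $\sum_j\sup_{B_j}\ell_j<\infty$, then $h_\eps\to h_0$ uniformly.
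\end{enumerate}
\end{proposition}

\begin{proof}
We drop $\eps$. Since $b>0$ and $(N+1)b>1$,
\begin{equation}\label{eq:geo}
\sum_{j\ge i}\ell_j(x)\lesssim\ell_i(x),\qquad\sum_{j\ge i}2^j\ell_j(x)^{N+1}\lesssim2^i\ell_i(x)^{N+1}.
\end{equation}
Also $\ell_j(y)\lesssim\ell_j(x)\Lg(x-y)^{1/2}$. Put $\chi_j=\one_{B_j}$, $E_j=\sum_{n=1}^NK^n_{t_j}$ and $S_j=P_{t_j}+\chi_jE_j$. By \eqref{eq:sto} and \eqref{eq:A2},
\begin{equation}\label{eq:E}
|\chi_jE_jf|\lesssim\chi_j\ell_j\|f\|_\infty\le\delta\|f\|_\infty .
\end{equation}
Define
\[
h^0=1,\qquad h^j=\tfrac12(1+S_j)h^{j-1},\qquad g^j=t_j^{-1}(1-S_j)h^j .
\]

\emph{Convergence of $h^j$.} With $e_i=\chi_iE_ih^{i-1}$ we have
\[
h^j=1+\frac12\sum_{i=1}^j\Pi_{i,j}e_i,\qquad\Pi_{i,j}=\prod_{k=i+1}^j\frac{1+P_{t_k}}2=2^{i-j}\sum_{m=0}^{2^{j-i}-1}P_{mt_j}.
\]
The operator $\Pi_{i,j}$ is an average of the $P_r$ with $r\le t_i$. So \eqref{eq:A2} gives
\[
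\Pi_{i,j}(\chi_i\ell_i)(x)\le\sup_{|y-x|\le1}\chi_i\ell_i(y)+C\delta t_i .
\]
Let $y_0$ minimise $j(\cdot)$ on $\{|y-x|\le1\}$. The supremum vanishes for $i<j(y_0)$, and is $\lesssim\ell_i(y_0)$ otherwise. By \eqref{eq:geo}, the sum over $i$ is $\lesssim\delta$. Thus $\|h^j-1\|_\infty\lesssim\delta\max_{i<j}\|h^i\|_\infty$. For small $\delta_0$, induction gives $\|h^j-1\|_\infty\le C\delta\le\frac12$.

As $j\to\infty$, $\Pi_{i,j}\to\Pi_i=t_i^{-1}\int_0^{t_i}P_r\dd r$ in operator norm on $L^\infty$. Moreover $|\Pi_{i,j}e_i|\lesssim\ell_i$. Hence $h^j$ converges locally uniformly to
\begin{equation}\label{eq:h}
h=1+\frac12\sum_{i\ge1}\Pi_ie_i .
\end{equation}
By \eqref{eq:A1}, $|P_re_i(x+y)-P_re_i(x)|\lesssim|y|^\gamma r^{-\gamma/\alpha}\ell_i(x)$ for $|y|,r\le1$. As $\gamma<\beta$, we can integrate in $r$ and sum over $i$. This gives the H\"older bound.

\emph{Convergence of $g^j$.} We have $g^0=0$ and $g^j=t_{j-1}^{-1}(1-S_j^2)h^{j-1}$, so that
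\begin{equation}\label{eq:g}
g^j-g^{j-1}=t_{j-1}^{-1}(S_{j-1}-S_j^2)h^{j-1}.
\end{equation}
By \eqref{eq:E}, this is $O(2^j\delta)$ everywhere. At a point $x\in B_{j-1}$, \eqref{eq:chen} gives
\[
(S_{j-1}-S_j^2)f(x)=-\sum_{\substack{n,m\le N\\n+m>N}}K^n_{t_j}K^m_{t_j}f(x)+(P_{t_j}+E_j)(1-\chi_j)E_jf(x).
\]
The sum is $\lesssim\ell_j(x)^{N+1}\|f\|_\infty$. Since $x$ is at distance at least $1$ from $B_j^c$, \eqref{eq:A2} bounds the last term by a multiple of $t_j\ell_j(x)\|f\|_\infty$. So $g^j$ converges locally uniformly to some $g$, and by \eqref{eq:geo}
\[
|g(x)|\lesssim\sum_{j\le j(x)}2^j\delta+\sum_{j>j(x)}\big(2^j\ell_j(x)^{N+1}+\ell_j(x)\big)\lesssim\delta\,2^{j(x)}.
\]
We set $U=g/h$, which completes item 1.

\emph{The equation.} Let $\eps>0$ and $\varphi\in C_c^\infty$. For large $j$, symmetry of the kernels gives
\[
\langle g^j,\varphi\rangle=\big\langle h^j,\,t_j^{-1}(1-P_{t_j})\varphi-t_j^{-1}E_j\varphi\big\rangle .
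\]
The terms of \eqref{eq:K} with $m\ge2$, applied to $\varphi$, are $O(t^2)$ in $L^1$. Therefore the second argument converges in $L^1$ to $D\varphi-W_\eps\varphi$. This proves item 2.

\emph{The limit $\eps\to0$.} By induction and dominated convergence, each $h^j$ and each term \eqref{eq:g} converges locally uniformly. Each $e_i$ converges uniformly, as its support is bounded. The above bounds on the series are uniform in $\eps$, and item 3 follows.
\end{proof}

We use two choices of radii.

\emph{Slow radii.} Take $R_j=\exp(2^{bj})$ for $j\ge j_0$. Then $\sup_{B_j}\ell_j\lesssim Z2^{-bj/2}$, so these radii are $\delta_0$-admissible for large $j_0$. They give $h_\eps\to h_0$ uniformly and $|U_\eps|\le C_Z\Lg^{1/b}$.

\emph{Sharp radii.} Given $\delta\le\delta_0$, let $y_j=\frac12(\delta/Z)^24^{bj}$. Let $j_0$ be least such that $y_j\ge j+1/b$ for all $j\ge j_0$, and take $R_j=e^{y_j}-e$ for $j\ge j_0$. These radii are $\delta$-admissible. Minimality gives $4^{bj_0}\lesssim(Z/\delta)^2\log(Z/\delta)$, and $j(x)>j_0$ implies $y_{j(x)-1}\le\Lg(x)$. Hence
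\begin{equation}\label{eq:sharp}
|h_\eps-1|\le C\delta,\qquad|U_\eps|\le C\delta\,\Theta_\delta,\qquad\Theta_\delta(x):=\Big[(Z/\delta)^2\big(\log(Z/\delta)+\Lg(x)\big)\Big]^{1/2b}.
\end{equation}

\section{Probabilistic estimates and choice of the counterterms}\label{sec:prob}

\subsection{Induction on the order}

A \emph{$t$-atom at $x$} is either $\delta_x$ or $(t^{1/\alpha}/|y|)^\gamma(\delta_{x+y}-\delta_x)$ with $0<|y|\le t^{1/\alpha}$. For a random kernel $K$, let
\[
[K]_t=\sup\frac{\|K(\mu,\nu)\|_{L^2(\Omega)}}{\bp_t(x-y)} ,
\]
the supremum being over $x,y$ and over $t$-atoms $\mu$ at $x$ and $\nu$ at $y$. Two facts are immediate.
\begin{enumerate}
\item[(a)] If $r\le t$, a $t$-atom at $x$ is a combination of at most two $r$-atoms, at points within $t^{1/\alpha}$ of $x$, with coefficients of size at most $(t/r)^{\gamma/\alpha}$.
\item[(b)] If $|\nabla^ik|\le t^{-i/\alpha}\bp_t$ for $i\le2$, then the kernel $k(x-y)$ satisfies $[k]_t\lesssim1$.
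\end{enumerate}

\begin{lemma}\label{le:sob}
Let $-d/2<\sigma<\gamma$ and $r\le1$. Let $f\ge0$ satisfy $\|f\|_1\lesssim1$ and $\|f\|_\infty\lesssim r^{-d/\alpha}$. Suppose that a random function $F$ obeys, for $|y|\le r^{1/\alpha}$,
\[
\|F(z)\|_{L^2(\Omega)}\le f(z),\qquad\|F(z+y)-F(z)\|_{L^2(\Omega)}\le(|y|/r^{1/\alpha})^\gamma f(z).
\]
Then $\E\|F\|_{\cH^\sigma}^2\lesssim r^{-(d+2\sigma)/\alpha}$.
\end{lemma}

\begin{proof}
For $\sigma<0$, the left side is at most a multiple of $\iint f(z)f(z')|z-z'|^{-d-2\sigma}\dd z\dd z'$. Split this integral at $|z-z'|=r^{1/\alpha}$. For $\sigma=0$, use $\|f\|_2^2\lesssim r^{-d/\alpha}$. For $\sigma>0$, integrate
\[
\E\|F(\cdot+y)-F\|^2\lesssim r^{-d/\alpha}\big(1\wedge|y|/r^{1/\alpha}\big)^{2\gamma}
\]
against $|y|^{-d-2\sigma}\dd y$.
\end{proof}

\begin{proposition}\label{pr:mom}
The $c_n$ can be chosen so that, uniformly in $\eps,t\in(0,1]$ and for $0\le n\le N$,
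\begin{equation}\label{eq:mom}
[K^n_t-\E K^n_t]_t\lesssim t^{nb},\qquad[\E K^n_t]_t\lesssim t^{nb}\vartheta_n(t).
\end{equation}
Here $\vartheta_n=1$ if $nb<1$, and $\vartheta_n(t)=\log(2/t)$ if $nb=1$. If $\tilde K$ is built from $(\tilde\rho,\tilde\eps)$, and $|\hat\rho(\eps k)-\hat{\tilde\rho}(\tilde\eps k)|\le\eta\langle k\rangle^\kappa$ for all $k$, then
\begin{equation}\label{eq:diff}
[K^n_t-\tilde K^n_t]_t\lesssim\eta\,t^{nb-\kappa/\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
The case $n=0$ follows from (b) and \eqref{eq:A1}. Assume the claims for all orders $k<n$. At these orders $kb<1$, so there is no logarithm. By hypercontractivity, the bounds also hold in $L^4(\Omega)$.

\emph{Fluctuations.} Let $\mu,\nu$ be $t$-atoms at $x,y$. By \eqref{eq:K}, the derivative of $K^n_t(\mu,\nu)$ with respect to $\xi$ in the direction $g$ is $\langle\rho_\eps*g,\Phi\rangle$, where
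\[
\Phi(z)=\sum_{k+l=n-1}\int_0^tK^k_r(\mu,z)K^l_{t-r}(z,\nu)\dd r .
\]
Since $|\hat\rho|\le1$, the Poincar\'e inequality gives $\operatorname{Var}K^n_t(\mu,\nu)\le\E\|\Phi\|^2_{\cH^s}$.

By symmetry it suffices to treat $r\le t/2$. Using (a), replace $\mu$ by an $r$-atom at some $x'$ and $\nu$ by a $(t-r)$-atom at some $y'$. This costs a factor $C(t/r)^{\gamma/\alpha}$. By the induction hypothesis and \eqref{eq:A3}, the integrand is then $Ct^{(n-1)b}\bp_t(x-y)$ times a function $F$ as in Lemma~\ref{le:sob}, with $f(z)=\bp_r(x'-z)+\bp_{t-r}(z-y')$. As $(d/2+s)/\alpha=1-b$ and $\gamma<\beta$,
\begin{equation}\label{eq:key}
\big(\E\|\Phi\|^2_{\cH^s}\big)^{1/2}\lesssim t^{(n-1)b}\,\bp_t(x-y)\int_0^{t/2}(t/r)^{\gamma/\alpha}r^{b-1}\dd r\lesssim t^{nb}\,\bp_t(x-y).
\end{equation}

\emph{Mass of the expectation.} For $n=1$ the expectation vanishes, so let $n\ge2$. By stationarity and symmetry, $\E K^n_t(x,y)=m_t(x-y)$ with $m_t$ even. By \eqref{eq:chen} and the induction hypothesis,
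\begin{equation}\label{eq:mean}
m_{t+r}=p_t*m_r+p_r*m_t+k_{t,r},\qquad|k_{t,r}|\lesssim(t+r)^{nb}\,\bp_{t+r},
\end{equation}
where $k_{t,r}=\sum_{0<k<n}\E K^k_tK^{n-k}_r$ is even. By (a), we also have $[k_{t/2,t/2}]_t\lesssim t^{nb}$.

From \eqref{eq:K}, $m_t=-c_ntp_t+m'_t$, where $m'_t$ does not involve $c_n$, and $|m'_t|\lesssim_\eps t^2p_t$. We define
\[
c_n=\int m'_1 ,
\]
which is continuous in $\eps>0$. Then $a_t=\int m_t$ satisfies $a_1=0$ and $|a_{t+r}-a_t-a_r|\lesssim(t+r)^{nb}$. In particular
\[
|2^{j+1}a_{t_{j+1}}-2^ja_{t_j}|\lesssim2^{j(1-nb)} .
\]
Summing gives $|a_t|\lesssim t^{nb}\vartheta_n(t)$ for $t=t_j$. Expanding $t$ in base two, and using $a_r\to0$ as $r\to0$, gives the same bound for all $t\le1$.

\emph{Rest of the expectation.} Put $m^\circ_t=m_t-a_tp_t$ and $k^\circ_r=k_{r,r}-(\int k_{r,r})p_{2r}$. Then $m^\circ_{2r}=2p_r*m^\circ_r+k^\circ_r$. Since $|m_r^\circ|\lesssim_\eps r^2p_r$, iterating gives
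\[
m^\circ_t=k^\circ_{t/2}+\sum_{i\ge2}2^{i-1}\,p_{t-2r_i}*k^\circ_{r_i},\qquad r_i=2^{-i}t .
\]
Each $k^\circ_{r_i}$ is even, has integral zero, and is $\lesssim r_i^{nb}\bp_{r_i}$. Apply Lemma~\ref{le:even} to $p_{t-2r_i}$ and its first two derivatives, and then use (b). The $i$-th term has norm $[\,\cdot\,]_t\lesssim i\,r_i^{nb}$. Hence $[m_t^\circ]_t\lesssim t^{nb}$, which proves \eqref{eq:mom}.

\emph{Differences.} The standard deviation of $(K^n_t-\tilde K^n_t)(\mu,\nu)$ is at most
\[
\eta\big(\E\|\Phi\|^2_{\cH^{s+\kappa}}\big)^{1/2}+\big(\E\|\Phi-\tilde\Phi\|^2_{\cH^s}\big)^{1/2}.
\]
For the first term, use Lemma~\ref{le:sob} with $\sigma=s+\kappa$. For the second, replace one factor at a time and use \eqref{eq:diff} at lower orders. In both cases the integrand in \eqref{eq:key} is multiplied by $\eta r^{-\kappa/\alpha}$. The integral still converges, because $\gamma+\kappa<\beta$.

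Finally, $m-\tilde m$ satisfies \eqref{eq:mean} with $(t+r)^{nb}$ replaced by $\eta(t+r)^{nb-\kappa/\alpha}$, and it has integral zero at $t=1$. The two previous steps apply with the exponent $nb-\kappa/\alpha\in(0,1)$.
\end{proof}

\subsection{Pathwise bounds}

\begin{proof}[Proof of Proposition~\ref{pr:sto}]
Fix $n$ and $j$. Cut the set of all $(\eps,x,y)\in(0,1]\times\R^{2d}$ into boxes $Q$ of side at most $t_j^{1/\alpha}/d$, using a regular grid, and pick a point $(\eps_Q,x_Q,y_Q)$ in each. On $Q$ consider the continuous field
\[
Y=\frac{(K^n_{t_j}-\E K^n_{t_j})(x,y)}{t_j^{nb}\,\bp_{t_j}(x_Q-y_Q)} .
\]
We have $|\hat\rho(\eps k)-\hat\rho(\eps'k)|\lesssim|\eps-\eps'|^\kappa|k|^\kappa$. So by Proposition~\ref{pr:mom}, once $Q$ is rescaled to unit size, $Y$ is bounded and $(\kappa\wedge\gamma)$-H\"older in $L^2(\Omega)$, uniformly in $j$ and $Q$.

Hypercontractivity and Kolmogorov's criterion show that $Y$ extends continuously to $\bar Q$, and that $\|\sup_Q|Y|\|_{L^p(\Omega)}\lesssim p^{n/2}$ for large $p$. Therefore
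\[
\PP\big(\sup_Q|Y|>u^n\big)\le Ce^{-cu^2}.
\]
Take $u=z(j+\Lg(x_Q)+\Lg(y_Q))^{1/2}$. There are $O(2^{j(2d+1)/\alpha})$ boxes per unit volume, so the sum of these probabilities over $n,j,Q$ tends to $0$ as $z\to\infty$. This gives \eqref{eq:sto} for the centred kernels.

The expectations converge by \eqref{eq:diff}. They satisfy \eqref{eq:sto} because $\vartheta_n(t_j)\lesssim(1+j)^{n/2}$ for $n\ge2$. Independence of the mollifier follows from \eqref{eq:diff} with $\tilde\eps=\eps$ and $\eta\lesssim\eps^\kappa$.
\end{proof}

\section{Construction and spectral properties of the operator}

\subsection{Ground state representation for dominated semigroups}

Let $H$ satisfy Assumption~\ref{as:dom}. Denote its form by $\cE$, its form domain by $\cF$, and set $\cE=\infty$ outside $\cF$. Let $\cF_c$ be the set of elements of $\cF$ with bounded support. By domination, $T_t=e^{-tH}$ has a kernel $\theta_t(x,y)p_t(x-y)$ with $|\theta_t|\le1$ and $\theta_t(y,x)=\overline{\theta_t(x,y)}$. For bounded $h\ge0$, define
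\begin{align}
Q_t(h;f)&=\frac1t\Big(\int h\,(P_th)\,|f|^2-\langle hf,T_thf\rangle\Big)\notag\\
&=\frac1{2t}\iint h(x)h(y)\,\Gamma_t(x,y)\,p_t(x-y)\dd x\dd y,\label{eq:Q}
\end{align}
where
\[
\Gamma_t(x,y)=|f(x)|^2+|f(y)|^2-2\Re\big(\theta_t(x,y)\overline{f(x)}f(y)\big)\ \ge\ |f(x)-\theta_t(x,y)f(y)|^2 .
\]
Thus $Q_t(h;f)$ is increasing in $h$. Moreover $Q_t(1;f)\uparrow\cE(f)$ as $t\downarrow0$.

Call a bounded continuous $h\ge0$ \emph{regular} if the distribution $Dh$ is a function bounded by a multiple of a power of $\Lg$. A \emph{weight} is a regular function with values in $[\frac12,\frac32]$, or a uniform limit of such functions.

\begin{lemma}\label{le:form}
The space $\cF_c$ is dense in $\cF$. For a weight $h$ and $f\in\cF$, the limit $\cE_h(f)=\lim_{t\to0}Q_t(h;f)$ exists. For any two weights,
\begin{equation}\label{eq:mono}
\cE_h\le(\sup h/k)^2\,\cE_k .
\end{equation}
If $h$ is a regular weight and $f\in L^2(w)$, then $f\in\cF$ if and only if $hf\in\cF$, and in that case
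\begin{equation}\label{eq:gsr}
\cE_h(f)=\cE(hf)-\int h\,(Dh)\,|f|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be regular. Testing $Dh$ against cut-offs of $p_r(x-\cdot)$ gives $h-P_th=\int_0^tP_r(Dh)\dd r$. So $t^{-1}(h-P_th)\to Dh$ almost everywhere, with a bound by a multiple of a power of $\Lg$. Consequently
\begin{equation}\label{eq:lim}
Q_t(h;f)\longrightarrow\cE(hf)-\int h(Dh)|f|^2\in[0,\infty]
\end{equation}
for $f\in L^2(w)$, and for all $f\in L^2$ if $Dh$ is bounded. For $0\le\phi\in C_b^2$, monotonicity now gives
\[
\cE(\phi f)\le\|\phi\|_\infty^2\,\cE(f)+\|\phi D\phi\|_\infty\|f\|^2 .
\]
Apply this to cut-offs $\phi_R=\phi(\cdot/R)$ with $0\le\phi\le1$. We get $\limsup_R\cE(\phi_Rf)\le\cE(f)$, hence $\phi_Rf\to f$ in $\cF$.

For a regular weight, $\frac14Q_t(1;f)\le Q_t(h;f)\le\frac94Q_t(1;f)$. With \eqref{eq:lim}, this proves the last assertion. It also shows that the limit exists on $\cF_c$, and hence on $\cF$ by density. Finally, $Q_t(h;f)\le(\sup h/k)^2Q_t(k;f)$ extends the existence of the limit to all weights and gives \eqref{eq:mono}.
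\end{proof}

The form $a_h(u)=\cE_h(u/h)$ is thus closed on $h\cF$. Let $H_h\ge0$ be its operator. For a real function $U$, put
\[
\cQ=h\cF\cap L^2(w),\qquad\cA(u)=a_h(u)+\int U|u|^2,\qquad\cC=\Dom(H_h)\cap L^2(w).
\]

\begin{proposition}\label{pr:sa}
Let $h$ be a weight and let $|U|\le Mw^{1/4}$.
\begin{enumerate}
\item $H_h+U$ is essentially self-adjoint on $\cC$. Its closure $A(h,U)$ depends only on $(\cA,\cQ)$, and $(A(h,U)\pm i)^{-1}w^{-1}$ is compact.
\item Suppose that $h_k\to h$ uniformly and $U_k\to U$ locally uniformly, with $|U_k|\le Mw^{1/4}$. Then $(A(h_k,U_k)\pm i)^{-1}w^{-1}\to(A(h,U)\pm i)^{-1}w^{-1}$ in norm. In particular, the operators converge in the strong resolvent sense.
\item Suppose in addition that $A(h_k,U_k)\ge V'$ on their cores, for one function $V'$ that is bounded below and tends to infinity. Then the convergence holds in the norm resolvent sense, and the limit is bounded below with compact resolvent.
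\item $\inf\operatorname{spec}A(h,U)\le\cA(u)$ for all $u\in h\cF_c$ with $\|u\|=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w_n=w/(1+w/n)\in C_b^2$. Multiplication by $w_n$ preserves $\cF$. We have $|w_n(x)-w_n(y)|\lesssim|x-y|\wedge|x-y|^{\alpha/4}$, and so, uniformly in $n,t,x$,
\[
t^{-1}\int p_t(x-y)|w_n(x)-w_n(y)|^2\dd y\lesssim1 .
\]
The imaginary part of the sesquilinear form of \eqref{eq:Q}, evaluated at $(w_nf,f)$, is
\[
-\frac1{2t}\iint h(x)h(y)\big(w_n(x)-w_n(y)\big)\Im\big(\theta_t\overline{f(x)}f(y)\big)p_t(x-y)\dd x\dd y .
\]
Here $|\Im(\theta_t\overline{f(x)}f(y))|\le|f(x)|\Gamma_t^{1/2}$. The Cauchy--Schwarz inequality and $t\to0$ give
\begin{equation}\label{eq:comm}
|\Im a_h(w_nu,u)|\lesssim a_h(u)^{1/2}\|u\|.
\end{equation}

Let $V$ be real and bounded with $|V|\le Mw$, and let $\tau\in\R$ with $|\tau|\ge1$. We claim that
\begin{equation}\label{eq:wt}
\|w^{1/2}(H_h+V-i\tau)^{-1}v\|\le C_M|\tau|^{-1}\|wv\|.
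\end{equation}
Normalise $\|wv\|=|\tau|$, and let $u=(H_h+V-i\tau)^{-1}v$, so that $\|u\|\le1$. Put $X=\int w_n|u|^2$, with $n$ so large that $|V|\le2Mw_n$. Testing the equation against $u$ gives $a_h(u)\le2MX+|\tau|$. Testing it against $w_nu$ and taking imaginary parts gives $|\tau|X\le Ca_h(u)^{1/2}+|\tau|$, by \eqref{eq:comm}. Hence $X\le C_M$, and \eqref{eq:wt} follows as $n\to\infty$.

Let $U^n=U\one_{|x|<n}$ and $u_n=(H_h+U^n\pm i)^{-1}v$, where $wv\in L^2$. By \eqref{eq:wt}, $u_n\in\cC$ and $\|(U-U^n)u_n\|\le C_Mn^{-\alpha/16}\|wv\|$. So $(H_h+U\pm i)\cC$ is dense. The space $\cC$ is dense too, by \eqref{eq:wt} with $V=0$. This proves essential self-adjointness, together with
\begin{equation}\label{eq:trunc}
\big\|\big[(A(h,U)\pm i)^{-1}-(H_h+U^n\pm i)^{-1}\big]w^{-1}\big\|\le C_Mn^{-\alpha/16}.
\end{equation}
Since $\cQ\supset h\cF_c$ is a form core for $a_h$, the space $\cC$ consists exactly of those $u\in\cQ$ for which $\cA(\cdot,u)$ is $L^2$-continuous on $\cQ$. So the operator depends only on $(\cA,\cQ)$. For every ball $B$, $\one_BT_t$ is Hilbert--Schmidt, and hence $w^{-1}(H+1)^{-1/2}$ is compact. The resolvent of $H_h+U^n$ maps $L^2$ boundedly into $h\cF$. Taking adjoints and using \eqref{eq:trunc} completes item 1.

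For large $\lambda$ we have $(H_h+U^n+\lambda)^{-1}=hGh$, where $G:\cF'\to\cF$ is the inverse of the coercive form $\cE_h(f)+\int(U^n+\lambda)h^2|f|^2$. By \eqref{eq:mono}, the forms associated with $(h_k,U^n_k)$ converge to this one in norm on $\cF$. So the truncated operators converge in the norm resolvent sense, and \eqref{eq:trunc} gives item 2.

In item 3, the lower bound extends to the domains by Fatou's lemma. It shows that $\|\one_{|x|>R}(A(h_k,U_k)\pm i)^{-1}\|\to0$ as $R\to\infty$, uniformly in $k$. The same then holds for the limit, and we conclude by items 1 and 2.

For item 4, the functions $u_\tau=-i\tau(H_h-i\tau)^{-1}u\in\cC$ converge to $u$ in $h\cF$ as $\tau\to\infty$. They are bounded in $L^2(w)$ by \eqref{eq:wt}. Hence $\cA(u_\tau)\to\cA(u)$.
\end{proof}

\subsection{Convergence and the Weyl law}\label{sec:constr}

The precise meaning of \eqref{eq:Aeps} is $A_\eps=A(1,-W_\eps)$. Its form is $\cA_\eps(u)=\cE(u)-\int W_\eps|u|^2$ on $\cF\cap L^2(w)$.

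\begin{proof}[Proof of Theorem~\ref{th:op}, items 1 and 2]
For $\eps>0$ and either choice of radii, $h_\eps$ is a regular weight. By \eqref{eq:gsr} and Proposition~\ref{pr:gs}, multiplication by $h_\eps$ is a bijection of $\cF\cap L^2(w)$, and
\begin{equation}\label{eq:main}
\cA_\eps(h_\eps f)=\cE_{h_\eps}(f)+\int U_\eps h_\eps^2|f|^2 .
\end{equation}
Hence $A_\eps=A(h_\eps,U_\eps)$. With the slow radii, Proposition~\ref{pr:sa} gives convergence to $A=A(h_0,U_0)$. The pair $(h_0,U_0)$ is built from the limiting kernels alone, so item 1 follows.

For item 2 we use the sharp radii. Suppose that $\delta$ is small and that
\begin{equation}\label{eq:cond}
\Theta_\delta\le V+\lambda\quad\text{on }\R^d
\end{equation}
for some $\lambda>0$. By \eqref{eq:sharp}, \eqref{eq:mono} and $H\ge V$, the form $\cE_{h_\eps}(f)+\int(U_\eps+\lambda)h_\eps^2|f|^2$ lies between $(1\pm C\delta)(\cE(f)+\lambda\|f\|^2)$ on $\cF$. So it is closed. In the variable $u=h_\eps f$, its operator extends $A_\eps+\lambda$ on the core, and hence equals $A_\eps+\lambda$.

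In particular $A_\eps+\lambda\ge V/8$, and Proposition~\ref{pr:sa}(3) applies to $A_\eps$. It also applies to $H$. Moreover, $(A_\eps+\lambda)^{-1}=h_\eps Gh_\eps$ with $G$ between $(1\pm C\delta)^{-1}(H+\lambda)^{-1}$. Letting $\eps\to0$, we obtain
\begin{equation}\label{eq:res}
\|(A+\lambda)^{-1}-(H+\lambda)^{-1}\|\le C\delta/\lambda .
\end{equation}
For $\lambda=\lambda_n(H)$, the min-max principle turns this into $|\lambda_n(A)-\lambda_n(H)|\le C\delta\lambda_n(H)$.

If $V/\Lg^{1/2b}\to\infty$, then for every $\delta$ the condition \eqref{eq:cond} holds for all large $\lambda$. If $V\ge c|x|^a$ at infinity, it holds for large $\lambda$ with $\delta=K\lambda^{-b}\sqrt{\log\lambda}$ and $K$ a large random constant. Indeed, $\Theta_\delta\le\lambda$ for $|x|\le\lambda^{2/a}$, and $\Theta_\delta\le|x|^{a/2}\Lg^{1/2b}\le V$ otherwise. This proves both eigenvalue estimates.

Finally, $e^{-tA}=F((1+tA)^{-1})$ for small $t$, where $F\in C_c^\infty(\R)$ equals $e^{1-1/x}$ on $(0,2]$. By Fourier inversion, $\|F(X)-F(Y)\|\lesssim\|X-Y\|$ for bounded self-adjoint $X,Y$. The semigroup estimate follows from \eqref{eq:res} with $\lambda=1/t$.
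\end{proof}

\subsection{The bottom of the spectrum}\label{sec:bottom}

Let $\cE^D$ be the form of $D$. For a distribution $\zeta$, write
\[
\cA^\zeta_\eps(u)=\cE^D(u)-\int(\rho_\eps*\zeta-C_\eps)|u|^2 .
\]
We have $\|f^2\|_{\dH^s}\lesssim\|f\|^2_{\cH^{\alpha/2}}$. For $s\le0$ this follows from the Hardy--Littlewood--Sobolev and Sobolev inequalities. For $s>0$ it is the Sobolev product rule, which applies as $s<\alpha/2$ and $s<\alpha-d/2$. The dilation $\sigma^{d/2}f(\sigma\cdot)$ multiplies $\cE^D(f)$ by $\sigma^\alpha$ and $\|f^2\|_{\dH^s}$ by $\sigma^{\alpha-\beta}$. Hence $0<\Lambda<\infty$, and for $r>0$
\begin{equation}\label{eq:var}
\sup_{\|f\|=1}\big\{r\|f^2\|_{\dH^s}-\cE^D(f)\big\}=\Lambda\,(r^2/2d)^{1/2b}.
\end{equation}
Let $B=\{|x|<d\}$, and let $\cF_B$ be the space of real functions in $\cH^{\alpha/2}$ with compact support in $B$.

\begin{lemma}\label{le:shift}
For small $\eta>0$ there are a constant $C_\eta$ and a set $G$ with $\PP(\xi\in G)\ge1-\eta$, such that the following holds. For $\zeta\in G$ and $\eps\in(0,1]$ there is a function $h$ with $|h-1|\le\eta$ and $h\cF_B=\cF_B$ such that
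\[
\big|\cA_\eps^{\zeta+g}(hf)-\cE^D(f)+\langle\rho_\eps*g,f^2\rangle\big|\le\eta\big(\cE^D(f)+r\|f^2\|_{\dH^s}\big)+C_\eta(1+r)
\]
whenever $f\in\cF_B$, $\|f\|=1$ and $\|g\|_{\cH^{-s}}\le r$.
\end{lemma}

\begin{proof}
Let $G$ be the set on which Proposition~\ref{pr:sto} holds with $Z\le z$, for a large constant $z$. Let $h,U$ come from the sharp radii for $\zeta$, with $\delta$ a small multiple of $\eta$. By \eqref{eq:main},
\[
\cA^{\zeta+g}_\eps(hf)=\cE^D_h(f)+\int Uh^2f^2-\langle\rho_\eps*g,h^2f^2\rangle ,
\]
and $|U|\le C_\eta$ on $B$. In view of \eqref{eq:mono}, it remains to show that
\[
\|(h^2-1)f^2\|_{\cH^s}\le\eta\|f^2\|_{\dH^s}+C_\eta .
\]
For $s\le0$, this follows from $|h^2-1|\le\eta$ and the positivity of the Riesz kernel. For $s>0$, use the expression of the $\dH^s$ norm through increments. Since $h$ is $\gamma$-H\"older near $B$ and $\gamma>s$, the left side is at most $\frac\eta2\|f^2\|_{\dH^s}+C_\eta\|f^2\|_2$. We conclude with
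\begin{equation}\label{eq:interp}
\|F\|_2\le\eta'\|F\|_{\dH^s}+C_{\eta'}\|F\|_1\qquad(s,\eta'>0).
\end{equation}
\end{proof}

For $i\in\mathbb Z^d$, let $M_i$ be the supremum of $(-\cA^\xi_\eps(u))_+$ over $\eps\in(0,1]$ and normalised $u$ with $u(i+\cdot)\in\cF_B$. These variables all have the same law.

\begin{proposition}\label{pr:tail}
\begin{enumerate}
\item $\limsup_{\lambda\to\infty}\lambda^{-2b}\log\PP(M_0>\lambda)\le-d\Lambda^{-2b}$.
\item Almost surely, for every $\eta'>0$, there are arbitrarily large $R$ and points $x$ with $R\le|x|\le2R$ such that the following holds. For all small $\eps$ there is $\psi_\eps\ge0$ with $\psi_\eps(x+\cdot)\in\cF_B$ and
\[
\|\psi_\eps\|=1,\qquad\|\psi_\eps\|_\infty\le(\log R)^{d/\beta},\qquad\cA_\eps^\xi(\psi_\eps)\le-(\Lambda-\eta')(\log R)^{1/2b}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Item 1.} Since $\PP(\xi\in G)\ge\frac12$, Borell's inequality shows that, outside an event of probability $e^{-r^2/2}$, we can write $\xi=\zeta+g$ with $\zeta\in G$ and $\|g\|_{\cH^{-s}}\le r$. For normalised $f$ we have $\|f^2\|_{\cH^s}\le(1+\eta)\|f^2\|_{\dH^s}+C_\eta$. This is trivial for $s\le0$, and follows from \eqref{eq:interp} for $s>0$. Lemma~\ref{le:shift} and \eqref{eq:var} then give
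\[
M_0\le(1+C\eta)\Lambda\,(r^2/2d)^{1/2b}+C_\eta(1+r).
\]
As $1/b>1$, item 1 follows by letting $r\to\infty$ and then $\eta\to0$.

\emph{Item 2.} Take $0\le f\in C_c^\infty$ within $\eta'/2$ of the supremum \eqref{eq:Lambda}, and let $\eta$ be small. Set
\[
r=(1-\eta)\sqrt{2d\log R},\qquad\sigma=(r^2/2d)^{1/2\beta},\qquad f_r=\sigma^{d/2}f(\sigma\cdot).
\]
As $R\to\infty$, $f_r\in\cF_B$ and $n_r:=\|f_r^2\|_{\cH^s}\sim\|f_r^2\|_{\dH^s}\to\infty$. The function $g_r=\langle\nabla\rangle^{2s}f_r^2/n_r$ is a unit vector of $\cH^{-s}$.

Let $x$ range over the points of $R^\eta\mathbb Z^d$ with $R\le|x|\le2R$. The variables $X_x=\xi(f_r^2(\cdot-x))/n_r$ are standard Gaussians. Let $Y$ be a further standard Gaussian, independent of $\xi$, and put
\[
\zeta_x=\xi(x+\cdot)+(Y-X_x)g_r .
\]
Then $\zeta_x$ has the law of $\xi$, and $(\zeta_x,Y)$ is independent of $X_x$. Let $\mathcal N'$ count the $x$ with $X_x\ge r$. Let $\mathcal N$ count those for which, in addition, $\zeta_x\in G$ and $|Y|\le\eta^{-1/2}$. Then
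\[
\E\mathcal N\ge(1-2\eta)\E\mathcal N',\qquad\E\mathcal N'=R^{d\eta(1-\eta)+o(1)}.
\]
The kernel of $\langle\nabla\rangle^{2s}$ decays rapidly away from the origin. So the correlations between distinct $X_x$ decay faster than any power of $R$. For standard Gaussians with a small correlation $\varrho$, $|\PP(X\ge r,X'\ge r)-\PP(X\ge r)^2|\le|\varrho|$. Hence $\E\mathcal N^2\le\E\mathcal N'^2\sim(\E\mathcal N')^2$, and
\[
\PP(\mathcal N>0)\ge(1-2\eta)^2-o(1).
\]

At a point counted by $\mathcal N$, we have $\xi(x+\cdot)=\zeta_x+r'g_r$ with $r'\ge r-\eta^{-1/2}$. Also $\langle\rho_\eps*g_r,f_r^2\rangle\to n_r$ as $\eps\to0$. For $R$ large and then $\eps$ small, Lemma~\ref{le:shift} gives
\[
\cA_\eps^{\xi(x+\cdot)}(hf_r)\le(1+\eta)\cE^D(f_r)-(1-3\eta)r\|f_r^2\|_{\dH^s}\le-\sigma^\alpha\big(\Lambda-\eta'/2-C_f\eta\big).
\]
Since $\sigma^\alpha=(1-\eta)^{1/b}(\log R)^{1/2b}$, the normalised translate of $hf_r$ has the required properties when $\eta$ is small. As $\eta$ is arbitrary, a suitable $x$ exists with probability tending to $1$ as $R\to\infty$. It therefore exists almost surely for infinitely many integers $R$.
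\end{proof}

Choose $\phi\in C_c^\infty(B)$ whose translates $\phi_i$, $i\in\mathbb Z^d$, satisfy $\sum_i\phi_i^2=1$. The localisation formula gives $\sum_i\cE^D(\phi_iu)\le\cE^D(u)+C\|u\|^2$. For $\alpha=2$ this is classical, and for $\alpha<2$ it follows from \eqref{eq:ims} below. Consequently, for all $\eps$ and $u\in\cH^{\alpha/2}\cap L^2(w)$,
\begin{equation}\label{eq:low}
\cA^\xi_\eps(u)\ge-\int M|u|^2,\qquad M(x):=C+\sum_iM_i\phi_i(x)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:op}, items 3 and 4]
By Proposition~\ref{pr:tail}(1) and the Borel--Cantelli lemma, $\limsup M/\Lg^{1/2b}\le\Lambda$ almost surely. Also $D\le(m^2-\Delta)^{\alpha/2}\le D+m^\alpha$. In the first case of item 3, \eqref{eq:low} gives $A_\eps\ge V-M$, with $V-M\to\infty$. So Proposition~\ref{pr:sa}(3) applies.

In the second case, Proposition~\ref{pr:tail}(2) gives, for every $K>0$, a fixed ball and normalised functions $\psi_\eps\in\cF$ supported in it, with $\cA_\eps(\psi_\eps)\le-K$ for small $\eps$. Use the slow radii and put $f_\eps=\psi_\eps/h_\eps$. By \eqref{eq:main}, $\cE_{h_\eps}(f_\eps)$ is bounded. By \eqref{eq:mono}, the form $\cA$ of $A(h_0,U_0)$ therefore satisfies $\cA(h_0f_\eps)\le-K+o(1)$, while $\|h_0f_\eps\|\to1$. Proposition~\ref{pr:sa}(4) gives $\inf\operatorname{spec}A\le-K$.

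In item 4, $A$ is a measurable family of self-adjoint operators, covariant under translations of the ergodic field $\xi$. By Pastur's theorem \cite{CL}, its spectrum is almost surely a deterministic closed set $\Sigma$. For real $g\in C_c^\infty$, the laws of $\xi+g$ and $\xi$ are equivalent, and passing to the limit in \eqref{eq:Aeps} gives $A(\xi+g)=A(\xi)-g$. So almost surely $\operatorname{spec}(A-g)=\Sigma$ for all $g$ in a countable dense subset of $C_c^\infty(\R^d;\R)$.

The operator $A$ commutes with complex conjugation, and its domain contains a real function $u$ that is non-zero almost everywhere. To see this, take a total sequence of real $u_k\in\Dom A$ with graph norms at most $2^{-k}$. Then almost every choice of coefficients $\theta_k\in[0,1]$ makes $u=\sum_k\theta_ku_k$ suitable. The products $gu$ are dense in the real space $L^2$. So for each $\lambda\in\R$ we can make $\|(A-g-\lambda)u\|$ arbitrarily small, and $\lambda\in\Sigma$.
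\end{proof}

\subsection{Explosion in the massless case}\label{sec:expl}

Let $\alpha<2$ and $H=D$. Then $\cE^D(u)=\frac12\iint(u(x)-u(y))^2J(x-y)\dd x\dd y$ for real $u$, where $J(x)=c|x|^{-d-\alpha}$. For real, bounded, Lipschitz $\phi$, expanding the squares gives
\begin{equation}\label{eq:ims}
\cE^D(\phi u)=\cE^D(\phi^2u,u)+\frac12\iint\big(\phi(x)-\phi(y)\big)^2u(x)u(y)J(x-y)\dd x\dd y .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:pam} for $t>T_*$]
By monotonicity we may assume that $u_0,\varphi\le1$. Let $B_0$ be a ball containing their supports. Fix a small $\eta>0$, take $R,x,\psi_\eps$ from Proposition~\ref{pr:tail}(2) with $\eta'=\eta$, and let $B'=x+B$. Write $A_{\eps,O}$ for the operator with Dirichlet conditions outside $O$. By the Feynman--Kac formula, $u_\eps(t)\ge e^{-tA_{\eps,B_0\cup B'}}u_0$. Moreover,
\[
A_{\eps,B_0\cup B'}=A_{\eps,B_0}\oplus A_{\eps,B'}-\mathcal J ,
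\]
where $\mathcal J$ is the bounded operator with kernel $J(y-y')\gtrsim R^{-d-\alpha}$ between the two balls. All terms of the Dyson series in $\mathcal J$ are non-negative. Keeping part of the second-order term, we get
\[
\langle\varphi,u_\eps(t)\rangle\gtrsim R^{-2(d+\alpha)}\int_0^\eta\!\!\int_0^\eta\langle\varphi,e^{-rA_{\eps,B_0}}\varphi\rangle\,\langle\one,e^{-(t-r-r')A_{\eps,B'}}\one\rangle\,\langle u_0,e^{-r'A_{\eps,B_0}}u_0\rangle\dd r\dd r' .
\]
By Theorem~\ref{th:op}, the outer factors have positive limits as $\eps\to0$, and these do not depend on $R$. For the middle factor, use $\one\ge\psi_\eps/\|\psi_\eps\|_\infty$ and Jensen's inequality for the spectral measure of $\psi_\eps$. Fatou's lemma yields, with $c>0$ independent of $R$,
\[
\liminf_{\eps\to0}\langle\varphi,u_\eps(t)\rangle\ge c\,R^{-2(d+\alpha)}(\log R)^{-2d/\beta}\exp\big((t-2\eta)(\Lambda-\eta)(\log R)^{1/2b}\big).
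\]
If $t>T_*$ and $\eta$ is small, the right side tends to infinity with $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pam} for $t<T_*$]
Now $b=\frac12$. Let $A_{\eps,n}=D-(W_\eps\wedge n)$, which is bounded below. It suffices to prove that, for each rational $t\in(d/\Lambda,T_*)$, almost surely
\begin{equation}\label{eq:goal}
\sup_{\eps,n}\,\langle v,e^{-tA_{\eps,n}}v\rangle<\infty\quad\text{for all compactly supported }0\le v\in L^2 .
\end{equation}
Indeed, Proposition~\ref{pr:sa}(2) shows that the spectral measures of $v$ converge weakly, first as $n\to\infty$ and then as $\eps\to0$. For $t'<t$, \eqref{eq:goal} makes $e^{-t'\lambda}$ uniformly integrable with respect to them. Also $e^{-t'A_{\eps,n}}u_0\uparrow u_\eps(t')$, by the Feynman--Kac formula. Taking $v=\varphi$, $u_0$ and $\varphi+u_0$ then gives the theorem.

\emph{Reduction to a lattice equation.} Let $u(t)=e^{-tA_{\eps,n}}v\ge0$. For $i\in\mathbb Z^d$, set
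\[
\omega_i(x)=e^{-|x-i|},\qquad y_i(t)=\|\omega_iu(t)\|,\qquad\pi(i)=\langle i\rangle^{-d-\alpha},\qquad\bar M_i=\sup_k\big(M_k-|k-i|\big).
\]
By \eqref{eq:ims},
\[
y_i\dot y_i=-\cE^D(\omega_iu)+\int(W_\eps\wedge n)\omega_i^2u^2+\frac12\iint\big(\omega_i(x)-\omega_i(x')\big)^2u(x)u(x')J(x-x')\dd x\dd x' .
\]
In the double integral, the region $|x-x'|\le1$ contributes $O(y_i^2)$. On the rest we use $(\omega_i(x)-\omega_i(x'))^2\le\omega_i(x)^2+\omega_i(x')^2$, which bounds its contribution by $y_i\|\omega_i\,(J\one_{|\cdot|>1})*u\|$. This is $\lesssim y_i(\pi*y)_i$, because
\[
(J\one_{|\cdot|>1})*u(x)\lesssim\sum_k\langle x-k\rangle^{-d-\alpha}y_k\lesssim\langle x-i\rangle^{d+\alpha}(\pi*y)_i .
\]
The first two terms sum to at most $ny_i^2$. By \eqref{eq:low} and $M(x)\le\bar M_i+|x-i|+C$, their sum is also at most
\[
(\bar M_i+C)y_i^2+y_i\,\big\||\cdot-i|\,\omega_iu\big\|\le\bar M_iy_i^2+Cy_i(\pi*y)_i .
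\]
Altogether, with $C$ deterministic and independent of $\eps$ and $n$,
\[
\dot y_i\le(\bar M_i\wedge n)\,y_i+C(\pi*y)_i,\qquad y_i(0)\le C_v\pi(i).
\]
The coefficients are bounded and $y\in\ell^\infty$, so we may iterate Duhamel's formula. This gives
\begin{equation}\label{eq:loops}
\langle v,u(t)\rangle\le C_vy_0(t)\le C_v^2\sum_{p\ge0}\frac{(Ct)^p}{p!}\sum_{i_1,\dots,i_p}\ \prod_{l=0}^{p}\pi(i_{l+1}-i_l)\ e^{t\max_l\bar M_{i_l}},
\end{equation}
where $i_0=i_{p+1}=0$. The right side no longer depends on $\eps$ or $n$.

\emph{Summing over loops.} By Proposition~\ref{pr:tail}(1), for $0<\tau<d/\Lambda$,
\[
\E e^{\tau\bar M_0}\le\sum_ke^{-\tau|k|}\,\E e^{\tau M_0}<\infty .
\]
By the Borel--Cantelli lemma, for any $\Lambda'>\Lambda$ we have $\bar M_i\le\Lambda'\log\langle i\rangle+C'$ for all $i$, with a finite random $C'$. Since $t<2(d+\alpha)/\Lambda$, we can choose $\tau$ and $\Lambda'$ so that
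\[
\sigma:=(t-\tau)\Lambda'<d+2\alpha .
\]
Then
\[
e^{t\max_l\bar M_{i_l}}\le e^{tC'}\Big(\sum_{l=0}^p\langle i_l\rangle^\sigma\Big)\Big(\sum_{l=0}^pe^{\tau\bar M_{i_l}}\Big).
\]
Insert this in \eqref{eq:loops}, remove the factor $C_v^2e^{tC'}$, and take expectations. Since $\pi*\pi\lesssim\pi$, the result is at most a multiple of
\[
\sum_{p\ge0}\frac{(C''t)^p(p+1)^2}{p!}\sum_{k\in\mathbb Z^d}\pi(k)^2\langle k\rangle^\sigma ,
\]
with $C''$ deterministic. This is finite because $\sigma<d+2\alpha$, which proves \eqref{eq:goal}.
\end{proof}

\appendix
\section{Bounds on the stable kernel}\label{app}

We have $\bp_t\le t^{-d/\alpha}$, and $\int\bp_t$ does not depend on $t$. The function $\bp_t$ changes by a bounded factor when $t$ does, or when its argument moves by $O(t^{1/\alpha})$. For each $k\ge0$,
\begin{equation}\label{eq:A1}
|\nabla^kp_t|\lesssim t^{-k/\alpha}\bp_t .
\end{equation}
This is clear for $\alpha=2$. For $\alpha<2$, the case $k=0$ is in \cite{BG}. The other cases follow by iterating the identity $\nabla p_t^{(d)}(x)=-2\pi x\,p_t^{(d+2)}(x,0,0)$, where the superscript is the dimension; see \cite{BJ}. Direct integration gives, for $m\ge0$ and $t\le1$,
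\begin{equation}\label{eq:A2}
\int\bp_t\,\Lg^m\lesssim1,\qquad\int_{|x|\ge1}\bp_t\,\Lg^m\lesssim t .
\end{equation}
Comparing denominators, $\min(\bp_r(x),\bp_t(y))\lesssim\bp_{t+r}(x+y)$. This gives the 3P inequality of \cite{BJ} and its integrated form:
\begin{equation}\label{eq:A3}
\bp_r(x)\bp_t(y)\lesssim\bp_{t+r}(x+y)\big(\bp_r(x)+\bp_t(y)\big),\qquad\bp_r*\bp_t\lesssim\bp_{t+r}.
\end{equation}

\begin{lemma}\label{le:even}
Let $r\le t$. Let $k$ be even, with $\int k=0$ and $|k|\le\bp_r$. Let $|\phi|\le\bp_t$ and $|\nabla^2\phi|\le t^{-2/\alpha}\bp_t$. Then
\[
|k*\phi|\lesssim(r/t)\log(2t/r)\,\bp_t .
\]
\end{lemma}

\begin{proof}
Write $k*\phi(x)=\frac12\int k(z)\big(\phi(x+z)+\phi(x-z)-2\phi(x)\big)\dd z$. The region $|z|\le t^{1/\alpha}$ contributes at most a multiple of
\[
t^{-2/\alpha}\bp_t(x)\int_{|z|\le t^{1/\alpha}}|z|^2\bp_r(z)\dd z\lesssim(r/t)\log(2t/r)\,\bp_t(x).
\]
On the complement, $\bp_r\lesssim(r/t)\bp_t$, and \eqref{eq:A3} concludes.
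\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AC} R.~Allez, K.~Chouk. \emph{The continuous Anderson Hamiltonian in dimension two}. arXiv:1511.02718.
\bibitem{BDM} I.~Bailleul, N.~V.~Dang, A.~Mouzard. \emph{Analysis of the Anderson operator}. Electron. J. Probab. \textbf{30} (2025).
\bibitem{BG} R.~M.~Blumenthal, R.~K.~Getoor. \emph{Some theorems on stable processes}. Trans. Amer. Math. Soc. \textbf{95} (1960).
\bibitem{Bog} V.~I.~Bogachev. \emph{Gaussian measures}. Amer. Math. Soc., 1998.
\bibitem{BJ} K.~Bogdan, T.~Jakubowski. \emph{Estimates of heat kernel of fractional Laplacian perturbed by gradient operators}. Comm. Math. Phys. \textbf{271} (2007).
\bibitem{CL} R.~Carmona, J.~Lacroix. \emph{Spectral theory of random Schr\"odinger operators}. Birkh\"auser, 1990.
\bibitem{CvZ} K.~Chouk, W.~van Zuijlen. \emph{Asymptotics of the eigenvalues of the Anderson Hamiltonian with white noise potential in two dimensions}. Ann. Probab. \textbf{49} (2021).
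\bibitem{Duc} P.~Duch. \emph{Flow equation approach to singular stochastic PDEs}. Probab. Math. Phys. \textbf{6} (2025).
\bibitem{FL} W.~Faris, R.~Lavine. \emph{Commutators and self-adjointness of Hamiltonian operators}. Comm. Math. Phys. \textbf{35} (1974).
\bibitem{FMM} L.~Ferdinand, S.~Mackowiak, A.~Minguella. \emph{Stochastic PDE construction of some non-local or non-translation-invariant Anderson operators in the full subcritical regime}. arXiv:2610.05391.
\bibitem{FLS} R.~L.~Frank, E.~H.~Lieb, R.~Seiringer. \emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators}. J. Amer. Math. Soc. \textbf{21} (2008).
\bibitem{GK} J.~G\"artner, W.~K\"onig. \emph{Moment asymptotics for the continuous parabolic Anderson model}. Ann. Appl. Probab. \textbf{10} (2000).
\bibitem{GM} J.~G\"artner, S.~Molchanov. \emph{Parabolic problems for the Anderson model I}. Comm. Math. Phys. \textbf{132} (1990).
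\bibitem{GUZ} M.~Gubinelli, B.~Ugurcan, I.~Zachhuber. \emph{Semilinear evolution equations for the Anderson Hamiltonian in two and three dimensions}. Stoch. PDE Anal. Comput. \textbf{8} (2020).
\bibitem{HL} M.~Hairer, C.~Labb\'e. \emph{A simple construction of the continuum parabolic Anderson model on $\R^2$}. Electron. Commun. Probab. \textbf{20} (2015).
\bibitem{HS} M.~Hairer, R.~Steele. \emph{The BPHZ theorem for regularity structures via the spectral gap inequality}. arXiv:2301.10081.
\bibitem{HsL2} Y.-S.~Hsu, C.~Labb\'e. \emph{Asymptotic of the smallest eigenvalues of the continuous Anderson Hamiltonian in $d\le3$}. arXiv:2108.12230.
\bibitem{HsL} Y.-S.~Hsu, C.~Labb\'e. \emph{Construction and spectrum of the Anderson Hamiltonian with white noise potential on $\R^2$ and $\R^3$}. Probab. Math. Phys. \textbf{7} (2026).
\bibitem{Lab} C.~Labb\'e. \emph{The continuous Anderson Hamiltonian in $d\le3$}. J. Funct. Anal. \textbf{277} (2019).
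\bibitem{LOTT} P.~Linares, F.~Otto, M.~Tempelmayr, P.~Tsatsoulis. \emph{A diagram-free approach to the stochastic estimates in regularity structures}. Invent. Math. \textbf{237} (2024).
\bibitem{Lyo} T.~Lyons. \emph{Differential equations driven by rough signals}. Rev. Mat. Iberoam. \textbf{14} (1998).
\bibitem{MvZ} T.~Matsuda, W.~van Zuijlen. \emph{Anderson Hamiltonians with singular potentials}. arXiv:2211.01199.
\bibitem{MZ} S.~Molchanov, H.~Zhang. \emph{The parabolic Anderson model with long range basic Hamiltonian and Weibull type random potential}. In \emph{Probability in complex physical systems}, Springer, 2012.
\bibitem{Sim} B.~Simon. \emph{Maximal and minimal Schr\"odinger forms}. J. Operator Theory \textbf{1} (1979).
\bibitem{Ue} N.~Ueki. \emph{A definition of self-adjoint operators derived from the Schr\"odinger operator with the white noise potential on the plane}. Stochastic Process. Appl. \textbf{186} (2025).
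\end{thebibliography}

\end{document}
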